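\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Zpos}{\mathbb{Z}_{>0}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Degrading regular ring properties]{Degrading Regular Ring Properties \\ by Elementary Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Ara, Goodearl, O'Meara, Pardo, and Perera that an inverse limit of unit-regular rings can be regular without being unit-regular. It uses only rational functions and finite rank operators. We also give elementary proofs of their companion results on diagonalisation, stable rank, and the monoid of projectives.
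\end{abstract}

\maketitle

How much cancellation can a (von Neumann) regular ring lose in an inverse limit? With the Separativity Problem in mind, Ara, Goodearl, O'Meara, Pardo, and Perera took up this question in \cite{AGOPP}. The headline result of that paper, its Construction 4.3, is that \emph{unit-regularity can be lost even when the connecting maps respect chosen inner inverses, so that the limit is still regular}. Our purpose is to prove this from scratch in about a page.

The proof in \cite{AGOPP} exhibits the limit as the fixed ring of an automorphism, and we keep that plan. Its difficulty lies in an imported example of Bergman \cite[Example 5.12]{VNRR}: a unit-regular ring $Q$ with a regular subring $R$ that is not unit-regular. The version used is O'Meara's \cite{OM}, in which Laurent series are embedded in a Morita context made from four different spaces of infinite matrices. That the context is a ring, that $Q$ is unit-regular, that $R$ is regular, and that $R$ is not unit-regular are all quoted from \cite{OM}. Nielsen and \v{S}ter \cite[Section 2]{NS} have another model of Bergman's $Q$, by $\mathbb{Z}\times\mathbb{Z}$ matrices, where unit-regularity is checked by block computations. Chuang and Lee \cite{CL} found a pair $R\subseteq Q$ in which $Q$ is a product of simple artinian rings.

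Our pair is a coordinate-free relative of Bergman's. It consists of linear operators on the rational function field $F(t)$:
\[
Q \ = \ F(t)+\{\text{finite rank operators}\},\qquad R \ = \ \{x\in Q \,:\, xe=ex\},
\]
where $e$ takes the polynomial part of a rational function. No infinite matrices are needed. Up to a unit factor, each element of $Q$ lies in a finite-dimensional semisimple subalgebra, so $Q$ is unit-regular. Discarding the off-diagonal corners of an inner inverse shows that $R$ is regular. And $R$ is not unit-regular because $tF[t]\ne F[t]$. Compressions of $F(t)$ by a projection have been used before in examples of Bergman type (see \cite{APP}, and compare \cite{MM}). The simplification here comes from working in the uncompressed ring $Q$ and deducing the regularity of $R$ from it.

All rings have an identity, which subrings share and homomorphisms preserve. An \emph{inner inverse} of $x$ is an element $y$ with $xyx=x$. A ring is \emph{regular} when every element has one, and \emph{unit-regular} when every element has an invertible one. Our examples are algebras over an arbitrary field $F$. Since algebras over an extension field are also $F$-algebras, we may and do assume that $F$ is infinite.

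The paper is laid out as follows. Section 1 contains two observations on descending chains, and Section 2 proves the main result. The only outside fact these sections use is that $M_n(F)$ is unit-regular. The rest of the paper recovers the other degradations found in \cite{AGOPP}. Section 3 treats diagonalisation and stable rank. Section 4 gives a surjective inverse system whose limit does not commute with the functor $V$, replacing separated graph algebras by the fact that a nonzero rational function has only finitely many zeros and poles.

\section{The basics of descending chains}

The inverse limit of a chain of rings $S_1\supseteq S_2\supseteq\cdots$, with the inclusions as connecting maps, is its intersection. Our first lemma is a variant of Bergman's device of eventually constant sequences (\cite[Example 1.10]{VNRR}, \cite[Construction 4.1]{AGOPP}).

\begin{lemma}\label{L:chain}
Let $f,g\colon A\to B$ be homomorphisms of unit-regular algebras. Then $\{a\in A : f(a)=g(a)\}$ is isomorphic to the intersection of a descending chain of unit-regular algebras.
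\end{lemma}

\begin{proof}
Inside $A\times B\times B\times\cdots$, take the descending chain of subalgebras
\[
S_n:=\{(a,b_1,b_2,\dots)\,:\, b_i=f(a)\text{ for }i\le n,\ \ b_i=g(a)\text{ for all large }i\}.
\]
For $m\ge n$, the members of $S_n$ with $b_i=g(a)$ for all $i>m$ form a copy of the unit-regular algebra $A\times B^{m-n}$. These copies cover $S_n$, so $S_n$ is unit-regular. The intersection of the $S_n$ consists of the sequences $(a,f(a),f(a),\dots)$ with $f(a)=g(a)$.
\end{proof}

Following \cite{AGOPP}, we say that an inverse limit is \emph{taken in} $\mathbf{Reg}$ if each ring carries an inner inverse operation $x\mapsto x'$ and the connecting maps preserve these operations. The next lemma is \cite[Lemma 4.4]{AGOPP}, phrased for chains.

\begin{lemma}\label{L:reg}
If the rings $S_1\supseteq S_2\supseteq\cdots$ and their intersection $S_\infty$ are all regular, then the inverse limit can be taken in $\mathbf{Reg}$.
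\end{lemma}

\begin{proof}
For $x\in S_1$, choose an inner inverse $x'$ in the smallest of the rings $S_1,S_2,\dots,S_\infty$ that contains $x$. Every $S_n$ is closed under this operation.
\end{proof}

\section{A construction where unit-regularity is degraded}

\begin{construction}[{cf.\ \cite[Construction 4.3]{AGOPP}}]\label{C:main}
Some descending chain of unit-regular $F$-algebras has an intersection that is regular but not unit-regular. This inverse limit can be taken in $\mathbf{Reg}$.
\end{construction}

Let $K:=F(t)$ and $E:=\End_F(K)$, and let $I$ be the ideal of finite rank operators in $E$. We regard $K$ as a subalgebra of $E$, acting by multiplication. Each rational function is uniquely a sum $p+s$ of a polynomial $p$ and a proper fraction $s$. Define the idempotent $e\in E$ by $e(p+s):=p$, and form the subalgebras
\[
Q:=K+I,\qquad R:=\{x\in Q\,:\,xe=ex\}.
\]
The operator $et-te$ sends $p+s$ to the constant $e(ts)$, so it lies in $I$. Thus, modulo $I$, the idempotent $e$ commutes with $t$, hence with all nonzero polynomials and their inverses. That is,
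\begin{equation}\label{E:comm}
ex-xe\in I\qquad\text{for all }x\in Q.
\end{equation}

\medskip
\noindent\textbf{Claim 1:} $Q$ is unit-regular.

Every element of $Q$ has the form $k(\lambda+z)$ with $0\ne k\in K$, $\lambda\in\{0,1\}$, and $z\in I$. Choose a finite-dimensional subspace $U\supseteq z(K)$ with $U+\ker z=K$, and write $K=U\oplus W$ with $W\subseteq\ker z$. The operators that map $U$ into itself and act on $W$ as a scalar form a subalgebra of $F+I\subseteq Q$. This subalgebra contains $\lambda+z$ and is isomorphic to $\End_F(U)\times F$. So $\lambda+z$ has a unit inner inverse $u$ in $Q$, and then $uk^{-1}$ is a unit inner inverse of $k(\lambda+z)$.

\medskip
\noindent\textbf{Claim 2:} $R$ is regular.

For $y\in Q$, put $\delta(y):=eye+(1-e)y(1-e)$. This operator commutes with $e$, and by \eqref{E:comm} it is congruent to $y$ modulo $I$. Hence $\delta(y)\in R$. Given $x\in R$, take $y\in Q$ with $xyx=x$. Since $x$ commutes with $e$, we get $x\delta(y)x=\delta(xyx)=\delta(x)=x$.

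\medskip
\noindent\textbf{Claim 3:} $R$ is not unit-regular.

The ring $R$ acts on $e(K)=F[t]$, and $a:=\delta(t)$ acts there as multiplication by $t$, which is injective but not surjective. Suppose $aua=a$ for a unit $u$ of $R$. Injectivity gives $ua=1$ on $F[t]$, so $a$ acts there as the bijection $u^{-1}$, a contradiction.

\medskip
Finally, fix $\alpha\in F\setminus\{0,1\}$ and let $c:=\alpha e+(1-e)$, a unit of $E$. We have
\[
cxc^{-1}-x=(\alpha-1)(ex-xe)c^{-1}.
\]
By \eqref{E:comm}, conjugation by $c$ therefore maps $Q$ into $Q$, and its fixed ring in $Q$ is $R$. Apply Lemma \ref{L:chain} to the identity map of $Q$ and this conjugation, and then apply Lemma \ref{L:reg}. \hfill$\square$

\begin{remark}
Written out, the $n$th ring of the chain consists of the sequences $(x_0,x_1,\dots)$ in $Q$ such that $x_0=\dots=x_n$ and $x_i=cx_0c^{-1}$ for all large $i$.
\end{remark}

\section{Two further constructions}

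The limit ring in the next construction is the one used in \cite{AGOPP}, where its failure to diagonalise is quoted from \cite[Example 2.12]{AGOR}.

\begin{construction}[{cf.\ \cite[Constructions 4.1 and 4.2]{AGOPP}}]
Some descending chain of unit-regular $F$-algebras has a non-regular intersection, over which there is a $2\times2$ matrix not equivalent to any diagonal matrix.
\end{construction}

Let $\Lambda:=F\oplus J$, where $J$ has basis $x_1,\dots,x_4$ and $J^2=0$. This commutative algebra is not regular. It is generated by the units $u_j:=1+x_j$, and, acting by multiplication, it is its own centraliser in $A:=\End_F(\Lambda)$. So $\Lambda$ is the subalgebra of $A$ on which the two homomorphisms $A\to A^4$ given by $a\mapsto(a,a,a,a)$ and $a\mapsto(u_jau_j^{-1})_j$ agree. Lemma \ref{L:chain} supplies the chain.

Let $X$ be a $2\times 2$ matrix with entries $x_1,\dots,x_4$. Suppose $GXH=\operatorname{diag}(d_1,d_2)$ with $G,H$ invertible. Then $d_1,d_2\in J$, and all four entries of $X$ lie in $\Lambda d_1+\Lambda d_2=Fd_1+Fd_2$. This contradicts $\dim J=4$. \hfill$\square$

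\medskip
A row $(a_1,\dots,a_m)$ over a ring $B$ is \emph{unimodular} if $\sum a_iB=B$. The \emph{stable rank} of $B$ is the least $n\ge1$ such that every unimodular row $(a_1,\dots,a_{n+1})$ can be shortened to a unimodular row $(a_i+a_{n+1}y_i)_{i\le n}$ with $y_i\in B$. It is infinite if there is no such $n$.

To degrade stable rank, \cite{AGOPP} applies the fixed ring method to a regular ring of stable rank $2$ with a corner of infinite stable rank, quoted from Menal and Moncasi \cite[Example 3]{MM}. In the following ring of that kind the chain is visible directly, and no automorphism is required. The argument for the bound $2$ is modelled on the familiar one for stable $C^*$-algebras \cite{Rie}.

\begin{construction}[{cf.\ \cite[Construction 4.7]{AGOPP}}]
Some descending chain of regular $F$-algebras of stable rank $2$ has a regular intersection of infinite stable rank. This inverse limit can be taken in $\mathbf{Reg}$.
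\end{construction}

Keep $E=\End_F(K)$. Let $B$ be the algebra of $\Zpos\times\Zpos$ matrices $\lambda1+m$ over $E$, where $\lambda\in F$ and $m$ has finitely many nonzero entries. It is regular, being a union of subalgebras $M_d(E)\times F\cong\End_F(K^d)\times F$. Let $B_n$ be the subalgebra in which rows and columns $2,\dots,n$ of $m$ vanish. Deleting those rows and columns shows that $B_n\cong B$, while $\bigcap_nB_n\cong E\times F$. So Lemma \ref{L:reg} applies, and it remains to compute the stable ranks.

A row of length $n$ over $E$ is the same as a linear map $K^n\to K$, and it is unimodular exactly when that map is onto. Take a row that is a bijection $K^{n+1}\to K$. Any shortening of it is the composite of this bijection with a map $(r_1,\dots,r_n)\mapsto(r_1,\dots,r_n,\sum y_ir_i)$, so it is not onto. Hence $E$ has infinite stable rank, and so does $E\times F$.

Like its subring $E\times F$, the ring $B$ has elements $x,y$ with $yx=1\ne xy$. The row $(x,1-xy)$ is unimodular. But each $x+(1-xy)z$ has the non-unit $y$ as a left inverse, so it has no right inverse. Thus $B$ does not have stable rank $1$.

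Now suppose $ar+bs+cz=1$ in $B$. The scalar parts of $a,b,c$ are not all zero. In shortening $(a,b,c)$ we are free first to add $c$ to $a$, and then to multiply $(a,b)$ by a matrix in $GL_2(F)$. So we may assume that $a$ and $b$ have scalar parts $1$ and $0$. Writing $\varepsilon_{ij}$ for the matrix units, put
\[
p:=\sum_{i\le d}\varepsilon_{ii},\qquad v:=\sum_{i\le d}\varepsilon_{i,i+d},\qquad w:=\sum_{i\le d}\varepsilon_{i+d,i},
\]
with $d$ so large that $a-1$ and $b$ lie in $pBp$. Then $vw=p$ and $vp=pw=0$. Hence $b_1:=b+czv$ satisfies $b_1p=b$ and $b_1w=czp$. The right ideal $aB+b_1B$ therefore contains $arp+bsp+czp=p$, as well as $a(1-p)=1-p$. So $(a,b_1)$ is unimodular, and $B$ has stable rank $2$. \hfill$\square$

\section{An example with surjective connecting maps}

Let $V(A)$ be the monoid of isomorphism classes of finitely generated projective right $A$-modules, and write $[g]$ for the class of $gA$ when $g$ is an idempotent. An element $u$ of a commutative monoid is an \emph{order-unit} if every element is a summand of a multiple of $u$. Section 7 of \cite{AGOPP} uses regular algebras of separated graphs to show that $V$ need not commute with surjective inverse limits. We use pullbacks of Toeplitz algebras instead, in the spirit of \cite[Example 5.10]{VNRR} and \cite{APP}.

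We need three standard facts.
\begin{itemize}
\item A ring is regular if some ideal and the corresponding factor ring are regular \cite[Lemma 1.3]{VNRR}.
\item For $A$ regular, $V(A)$ is generated by the classes of idempotents of $A$ \cite[Proposition 2.6]{VNRR}.
\item For linear maps with finite-dimensional kernel and cokernel, the \emph{index} $\ind=\dim\ker-\dim\operatorname{coker}$ is additive under composition and unchanged by finite rank perturbations.
\end{itemize}

\begin{example}[{cf.\ \cite[Section 7]{AGOPP}}]
There are regular $F$-algebras $A_n$ and surjections $A_{n+1}\to A_n$ such that $A_\infty:=\varprojlim A_n$ is regular but $V(A_\infty)\not\cong\varprojlim V(A_n)$. Moreover, the natural map $V(A_\infty)\to\varprojlim V(A_n)$ is not injective.
\end{example}

\begin{proof}
Let $P:=F[t]$, and write $\equiv$ for congruence modulo finite rank operators in $\End_F(P)$. For $k\in K$ define $T_k\in\End_F(P)$ by $T_k(p):=e(kp)$. Then $T_1=1$, and $T_kT_l\equiv T_{kl}$ by \eqref{E:comm}. So for $k\ne0$ the operator $T_k$ is invertible modulo finite rank, and thus has an index. We have $\ind T_k=-\deg k$: this is clear for polynomials, and follows for their quotients by additivity.

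Choose distinct $\lambda_1,\lambda_2,\ldots\in F$ and put $\tau_i(k):=T_{k(\lambda_i+1/t)}$. Then $\ind\tau_i(k)=v_i(k)$, the order of vanishing of $k$ at $\lambda_i$ (negative at a pole). For $1\le n\le\infty$, with $i$ ranging over the positive integers not exceeding $n$, set
\[
A_n:=\Bigl\{(k,(x_i))\in K\times\prod_i\End_F(P)\,:\,x_i\equiv\tau_i(k)\text{ for all }i\Bigr\}.
\]
Call $k$ the \emph{symbol} of $(k,(x_i))$. Dropping the last coordinate gives surjections $A_{n+1}\to A_n$ with inverse limit $A_\infty$. The ideal of elements of symbol $0$ is a product of copies of the regular ideal of finite rank operators, and the factor ring is $K$. So $A_n$ is regular for every $n\le\infty$.

\medskip
\noindent\textbf{Claim:} Idempotents $g=(1,(g_i))$ and $h=(1,(h_i))$ of $A_n$ satisfy $[g]=[h]$ if and only if there is a nonzero $k\in K$ with
\begin{equation}\label{E:index}
v_i(k)=\dim\ker g_i-\dim\ker h_i\qquad\text{for all }i.
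\end{equation}

By additivity, \eqref{E:index} says that each map $h_i\tau_i(k)\colon g_iP\to h_iP$ has index $0$, or equivalently, that it has a bijective finite rank perturbation. Now $[g]=[h]$ means that $yx=g$ and $xy=h$ for some $x\in hA_ng$ and $y\in gA_nh$. In that case $x$ has a nonzero symbol $k$, and its coordinates are such perturbations. Conversely, given such perturbations, extend them by zero on $\ker g_i$ to operators $x_i\equiv\tau_i(k)$, and extend their inverses by zero on $\ker h_i$ to operators $y_i$. Since $y_ix_i=g_i\equiv1$, we have $y_i\equiv\tau_i(k^{-1})$. So $x:=(k,(x_i))$ and $y:=(k^{-1},(y_i))$ lie in $A_n$ and show that $[g]=[h]$. This proves the Claim.

\medskip
Suppose first that $n$ is finite. Then \eqref{E:index} can always be solved by a product of powers of the $t-\lambda_i$. So every idempotent of symbol $1$ has class $[1]$, and every idempotent $g$ of symbol $0$ satisfies $[1]+[g]=[1-g]+[g]=[1]$. Define the \emph{rank} of $[M]\in V(A_n)$ to be $\dim_K(M\otimes_{A_n}K)$. Writing a class as a sum of classes of idempotents, we see that it equals $r[1]$ if it has rank $r>0$, and that it is absorbed by $[1]$ if it has rank $0$. The connecting maps preserve rank, so the same holds in $\varprojlim V(A_n)$ with $u:=([1],[1],\dots)$ in place of $[1]$. Hence the order-units of $\varprojlim V(A_n)$ are exactly $u,2u,3u,\dots$. (In particular, it makes no difference whether this limit is formed among monoids or among monoids with order-unit.)

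Now let $n=\infty$. For each $S\subseteq\Zpos$, choose an idempotent $g_S=(1,(g_i))$ with $\dim\ker g_i=1$ for $i\in S$ and $g_i=1$ otherwise. Working coordinatewise with rank one operators, we see that $1-g_S$ is equivalent to an idempotent below $g_S$. Thus $[1]$ is a summand of $2[g_S]$, and $[g_S]$ is an order-unit. A nonzero rational function has finitely many zeros and poles, so by the Claim, $[g_S]=[g_{S'}]$ only if $S$ and $S'$ differ by a finite set. Therefore $V(A_\infty)$ has uncountably many order-units, and it cannot be isomorphic to $\varprojlim V(A_n)$. Finally, the natural map sends every $[g_S]$ to $u$.
\end{proof}

\end{document}
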